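\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the Shapes of Equipotential Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

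\begin{abstract}
An equipotential surface is a compact level set of a function harmonic in an open subset of $\R^3$. It may have singular points and singular curves. We determine all possible shapes of such sets: a tame $2$-complex can be approximated by a homeomorphic equipotential surface if and only if it satisfies a parity condition at its edges and another at its vertices. This is the counterpart in space of the theorem of Bishop, Eremenko and Lazebnik on rational lemniscates. We also find all local topological types of the zero set of a harmonic function of three variables, and we prove a lemniscate theorem for finitely many point charges. The main tool is an interpolation theorem for harmonic functions along algebraic curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equipotential surfaces and balanced complexes}

\begin{definition}
An \emph{equipotential surface} is a non-empty compact set of the form
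\[ Z(u):=\{x\in O: u(x)=0\}, \]
where $O\subset\R^3$ is open and $u:O\to\R$ is harmonic.
\end{definition}

The corresponding sets in the plane include the rational lemniscates $\{\log|r|=0\}$. Bishop, Eremenko and Lazebnik \cite{BEL} proved that every planar graph whose vertices have even degree can be moved onto a lemniscate by a homeomorphism close to the identity. Thus in the plane there is only one restriction on the shape. In space there is a second one.

\begin{definition}
A \emph{surface complex} is the image, under a homeomorphism of $\R^3$, of a non-empty finite simplicial complex in $\R^3$ that is a union of triangles. The \emph{valence} of an edge is the number of triangles containing it. A surface complex is \emph{balanced} if:
\begin{enumerate}
\item every edge has even valence, and
\item for every vertex $v$ and every $k\geq2$, the number of edges of valence $2k$ ending at $v$ is even.
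\end{enumerate}
\end{definition}

These conditions do not depend on the triangulation. We use the notion of approximation from \cite{BEL}.

\begin{definition}
Sets $X,X'\subset\R^3$ are \emph{$\eps$-homeomorphic} if some homeomorphism of $\R^3$ takes $X$ onto $X'$ and moves no point farther than $\eps$.
\end{definition}

\begin{thmx}\label{A}
For a compact set $X\subset\R^3$, the following are equivalent.
\begin{enumerate}
\item $X$ is a balanced surface complex.
\item For every $\eps>0$, $X$ is $\eps$-homeomorphic to an equipotential surface.
\item Some homeomorphism of $\R^3$ takes $X$ to an equipotential surface.
\end{enumerate}
The surface in {\rm(2)} can be taken to be a full level set in $\R^3$ of the Newtonian potential of a signed measure whose support is compact and disjoint from the surface.
\end{thmx}

For example, the image of any generic immersion of a closed surface is balanced. So Boy's surface, with its triple point, is $\eps$-homeomorphic to an equipotential surface. So is any union of closed surfaces in general position, however the curves of intersection are knotted.

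On the other hand, the suspension of the lemniscate $|z^3-1|=1$ is not balanced, since only one edge of valence six ends at each suspension point. All links in this complex have even Euler characteristic, so it is homeomorphic to a real algebraic set \cite{AK,BD}. Thus Laplace's equation restricts the topology more than algebraicity does.

\begin{rem}
By the maximum principle, an equipotential surface requires charges in each region that it encloses. We make no claim here about the non-compact level sets of entire harmonic functions.
\end{rem}

\subsection{The Local Shape of a Nodal Set}

Near a zero of order $k$, the zero set of a harmonic function of two variables is a star with $2k$ legs. In three variables it is a topological cone over its \emph{link}, which is its intersection with a small sphere.

Call $G\subset S^2$ a \emph{balanced graph} if it is a non-empty finite embedded graph in which every degree is positive and even, and the number of vertices of degree $2k$ is even for each $k\geq2$. Two subsets of spheres are \emph{equivalent} if a homeomorphism of the spheres takes one to the other.

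\begin{thmx}\label{B}
The link at a zero of a non-constant harmonic function of three variables is a balanced graph. Conversely, every balanced graph is equivalent to the link at the origin of a harmonic polynomial.
\end{thmx}

Our proof that the parity conditions are necessary applies to every linear, homogeneous, second order elliptic equation with real analytic coefficients. So the Euclidean Laplacian is universal among these equations.

\begin{cor}\label{universal}
If a solution of such an equation in an open subset of $\R^3$ has a non-empty compact zero set, then this set is $\eps$-homeomorphic to an equipotential surface for every $\eps>0$.
\end{cor}

\subsection{Hilbert's Theorem for Point Charges}

Hilbert's lemniscate theorem \cite{Hil} approximates a Jordan curve by a level set of the potential of finitely many charges. In space, finitely many charges suffice whenever the singularities are isolated.

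\begin{thmx}\label{Cthm}
Let $X$ be a surface complex all of whose edges have valence two, and let $\eps>0$. Then there are points $p_1,\dots,p_n\in\R^3$ and real numbers $q_1,\dots,q_n,c$ so that $X$ is $\eps$-homeomorphic to
\[ \Big\{x\in\R^3: \sum_{j=1}^n\frac{q_j}{|x-p_j|}=c\Big\}. \]
\end{thmx}

\subsection{Related Work.}

Rubel asked for a characterization of harmonic functions in $\R^n$ up to homeomorphism. Motivated by this problem, Enciso and Peralta-Salas \cite{EPS} realized a large class of smooth non-compact hypersurfaces as unions of components of regular level sets of entire harmonic functions. They construct a local solution with a stable level set and then apply a Runge theorem. We follow this general plan. However, a level set with a singular curve is not stable under harmonic approximation, and this is the main difficulty below.

Lewy \cite{Lewy} constructed spherical harmonics with very few nodal curves by perturbing the crossings of explicit ones. Eremenko, Jakobson and Nadirashvili \cite{EJN} classified the zero sets of harmonic polynomials of two variables and the non-singular nodal sets of spherical harmonics, and they stated an extension to singular nodal sets. These are the links of \emph{homogeneous} harmonic polynomials, and they are antipodally symmetric. Our proof of Theorem \ref{B} borrows two devices from these papers: opening the crossings of a grid of meridians and parallels, and inserting a planar harmonic polynomial at the poles.

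For other results on the structure of nodal sets, see Cheng \cite{Cheng}, Logunov and Malinnikova \cite{LM}, Badger, Engelstein and Toro \cite{BET}, and Koirala \cite{Koi}. Chen and He \cite{CH} prescribe knotted singular sets for two-valued harmonic forms by constructing a suitable metric. In the present paper the metric is Euclidean.

Sullivan \cite{Sul} proved that links of real analytic sets have even Euler characteristic. Akbulut and King, and Benedetti and Ded\`o, showed that this condition characterizes compact real algebraic sets of dimension two up to homeomorphism \cite{AK,BD}. Theorem \ref{A} is an embedded, harmonic analogue of their result.

Among the tools we use, the isotopy in Section \ref{stab sec} is Kuo's \cite{Kuo}. The operators in Section \ref{op sec} are higher symmetries of the Laplacian in the sense of \cite{East}, and we find them by the filtration argument familiar from the theory of $D$-modules. Lemma \ref{extension} is an instance of the continuation method of Zerner \cite{Zer} and Bony and Schapira \cite{BS}. Theorem \ref{Cthm} uses the discretization of charges that underlies \cite{Hil} and \cite{BEL}.

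\subsection{Proof Sketch.}

Section \ref{nec sec} shows that the parity conditions are necessary, and Section \ref{stab sec} gives a criterion for two zero sets to be $\eps$-homeomorphic. In Section \ref{model sec} we replace a balanced complex by the zero set of a smooth function that is a harmonic polynomial near each vertex. The second parity condition lets us join the singular edges into closed curves. In Section \ref{curve sec} we make these curves algebraic, and make the function harmonic near their union $C$.

It remains to make the function harmonic near the faces. This is easy if we allow a small error near $C$, but an arbitrarily small error can destroy the singular curves. We must cancel it exactly along $C$, using charges that stay away from the surface $X$. By duality, this amounts to a maximum principle: potentials of multipoles on $C$ that are locally bounded off $X$ must be locally bounded off $C$. Such a statement is false for general harmonic functions. But we show in Section \ref{op sec} that these potentials satisfy additional differential equations, because $C$ is algebraic. In Section \ref{int sec} the additional equations carry the bounds across $X$. Theorems \ref{A} and \ref{Cthm} follow in Sections \ref{A sec} and \ref{C sec}.

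The construction of the polynomials at the vertices is postponed to Sections \ref{top sec} and \ref{local sec}. For Theorem \ref{B} one needs only these two sections and Sections \ref{nec sec} and \ref{stab sec}.

\subsection{Notation.}

A function \emph{vanishes to order $k$} at a point if all its derivatives of order less than $k$ vanish there. Its \emph{leading form} is the first non-zero homogeneous term of its Taylor series. We write $D^kf$ for the array of derivatives of order $k$. The product $\xi\cdot\xi'$ on $\C^3$ is bilinear, and $\xi$ is \emph{null} if $\xi\cdot\xi=0$. The unit circle is $\T$. The potential of a measure or density $\mu$ is
\[ U^\mu(x):=\int E(x,y)\,d\mu(y),\qquad E(x,y):=\frac1{4\pi|x-y|}. \]
We use the standard properties of semialgebraic and bounded subanalytic sets, including stratification, local conic structure and the \L ojasiewicz inequality; see \cite{BM,BCR}.

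\section{The parity conditions}\label{nec sec}

\begin{prop}\label{necessary}
Every equipotential surface is a balanced surface complex. The link at a zero of a non-constant harmonic function is a balanced graph.
\end{prop}

\begin{proof}
Let $X_k$ be the real analytic set on which $u$ vanishes to order $k$. The leading form at a zero is a harmonic polynomial, so it changes sign. Hence $X_1=Z(u)$ has dimension two at each of its points. Uniqueness in the Cauchy problem gives $\dim X_2\leq1$.

Along an analytic arc in $X_k\setminus X_{k+1}$, the leading form does not depend on the tangential variable. It therefore equals $\re(az^k)$, where $z$ is a complex coordinate in the normal plane and $a\neq0$. So exactly $2k$ half-sheets of $Z(u)$ meet along the arc.

A real analytic set of dimension at most one has an even number of half-branches at each point \cite{Sul}. Apply this to $X_k$ and to $X_{k+1}$, where $k\geq2$, and subtract. We see that the number of half-branches along which $2k$ half-sheets meet is even. A small sphere is transverse to $X_1\setminus X_2$ and to these half-branches, so the link is balanced.

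If $Z(u)$ is compact, then by \cite{Loj} it is the image of a finite complex under a homeomorphism of $\R^3$, in such a way that the $X_k$ are subcomplexes and the open simplices are analytic submanifolds. By the above, this is a balanced surface complex.
\end{proof}

For a solution of an analytic elliptic equation, the leading form at a zero is harmonic after a linear change of variables, and the proof is unchanged. Thus Corollary \ref{universal} will follow from Theorem \ref{A}.

\section{Moving zero sets}\label{stab sec}

\begin{notation}
For a non-empty compact set $\Gamma\subset\R^n$, put
\[ d(x):=\min\{1,\dist(x,\Gamma)\},\qquad |f|_\Gamma(x):=|f(x)|+d(x)|\nabla f(x)|. \]
\end{notation}

\begin{lem}\label{stability}
Let $f,g\in C^2(\R^n)$ agree outside a compact set. Suppose that $\Gamma\subset Z(f)$, that $\nabla f\neq0$ on $Z(f)\setminus\Gamma$, and that
\[ |g-f|_\Gamma\leq\eta|f|_\Gamma \quad\text{on }\R^n, \]
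where $0<\eta<1/2$. Then $\Gamma\subset Z(g)$, $\nabla g\neq0$ on $Z(g)\setminus\Gamma$, and $Z(f)$ is $2\eta$-homeomorphic to $Z(g)$ by a map that fixes $\Gamma$.
\end{lem}

\begin{proof}
Let $f_s:=f+s(g-f)$ for $0\leq s\leq1$. Then $f_s=0$ on $\Gamma$. On the set $\mathcal Z:=\{(x,s):x\notin\Gamma,\ f_s(x)=0\}$ we have $d|\nabla f_s|\geq(1-\eta)|f|_\Gamma>0$. Hence near $\mathcal Z$ the vector field
\[ \xi_s:=-(g-f)\frac{\nabla f_s}{|\nabla f_s|^2} \]
is $C^1$ and satisfies $|\xi_s|<2\eta d$. Multiply it by a cutoff on $(\R^n\setminus\Gamma)\times[0,1]$ that equals one near $\mathcal Z$, so that this bound holds everywhere. The bound shows that trajectories never reach $\Gamma$, that they have length at most $2\eta$, and that the flow and its inverse extend continuously by the identity on $\Gamma$. Since $\partial_sf_s+\xi_s\cdot\nabla f_s=0$ near $\mathcal Z$, the time-one map takes $Z(f)$ onto $Z(g)$.
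\end{proof}

\section{From topological complexes to smooth models}\label{model sec}

We need the following more precise form of Theorem \ref{B}. It is proven in Section \ref{local sec}.

\begin{thm}\label{local}
For every balanced graph $G$ there are a harmonic polynomial $u$ and positive integers $p,k_1,\dots,k_s$ with the following properties. The link of $u$ at $0$ is equivalent to $G$. In a punctured neighborhood of $0$, the polynomial $u$ vanishes to order exactly $k_j$ on the curve
\[ \beta_j(t):=(jt^p,0,t), \]
and $\nabla u\neq0$ at all other points of $Z(u)$.
\end{thm}

It will be important that all the curves $\beta_j$ lie in one plane.

\begin{definition}
A \emph{model} consists of a smooth function $f$ on $\R^3$ that is a non-zero constant near infinity, a finite set $\cV$, and finitely many smooth closed immersed curves $\Gamma_j$, each meeting $\cV$. With $\Gamma:=\cV\cup\bigcup_j\Gamma_j$, we require the following.
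\begin{enumerate}
\item Near each $v\in\cV$, after a translation, $f$ is a polynomial as in Theorem \ref{local}, and $\Gamma$ consists of $v$ and those curves $\beta_i$ with $k_i\geq2$. The curves $\Gamma_j$ run along each of these once.
\item Outside $\cV$, the curves $\Gamma_j$ are simple and disjoint. On $\Gamma_j\setminus\cV$ the leading form of $f$ is harmonic and has constant degree $k(\Gamma_j)\geq2$.
\item $\nabla f\neq0$ on $Z(f)\setminus\Gamma$.
\end{enumerate}
\end{definition}

\begin{prop}\label{model}
For every $\eps>0$, every balanced surface complex $X$ is $\eps$-homeomorphic to the zero set of a model.
\end{prop}

\begin{proof}
Homeomorphisms of $\R^3$ can be uniformly approximated by piecewise linear ones \cite{Moise}, so we may assume that $X$ is a polyhedron. Let $\cV$ be its set of vertices. As the valences are even, $X$ is a cycle modulo two. Hence we can give signs to the components of $\R^3\setminus X$ so that the sign changes across every triangle.

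Bend the triangles in a thin neighborhood of each edge, conical near its ends, so that near the edge they are half-planes making equal angles. Near each point outside $\cV$, the set $X$ is now the zero set of a smooth function with the prescribed signs. This function can be taken to be $\re(az^k)$ near an edge of valence $2k$, where $z$ is a normal coordinate, and to have non-zero gradient on the faces. A partition of unity gives a function $f$ on $\R^3\setminus\cV$. We may take it constant near infinity, and of the form $f(v+r\omega)=F_1(\omega)$, $\omega\in S^2$, in a small ball around each $v$.

Fix $v$. The graph $Z(F_1)$ is balanced. Let $u$ be the corresponding polynomial from Theorem \ref{local}, and let $F_0(\omega):=u(r_0\omega)$ with $r_0$ very small. We may change the sign of $u$ and reflect it in the plane $x_2=0$. So we may assume that an orientation preserving homeomorphism of $S^2$ matches the zeros and signs of $F_0$ with those of $F_1$.

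Call a smooth function on $S^2$ \emph{simple} if its leading form at each zero is linearly equivalent to some $\re z^k$. Both $F_0$ and $F_1$ are simple. We claim that they are joined by a smooth path of simple functions whose multiple zeros move smoothly and keep their orders. Indeed, by cutting off the higher order terms we can first deform each function to equal $\re z^k$ in a chart around each multiple zero. The homeomorphism can then be replaced by an orientation preserving diffeomorphism $h$ such that $F_0$ and $F_1\circ h$ have the same zeros and signs, and coincide near the multiple zeros. Join these two functions linearly, and then use a smooth isotopy from $h$ to the identity \cite{Smale}.

Now redefine $f$ to be $u(x-v)$ for $|x-v|\leq r_0$, and interpolate smoothly along this path in a surrounding shell. The zero sets along the path vary by an ambient isotopy, and $Z(u)$ is locally a topological cone. So the new zero set is the image of the old one under a homeomorphism supported in the small ball. Do this at every vertex. The curves $\beta_i$ pair off the singular edges of each valence at each vertex, and so join them into closed curves $\Gamma_j$.

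Along $\Gamma_j\setminus\cV$, the leading form is linearly equivalent to $\re z^k$, and near $\cV$ it is harmonic. The positive definite second order operators on the normal plane that annihilate it form a non-empty convex set. So we can choose one depending smoothly on the point and equal to the Laplacian near $\cV$. Finally, compose $f$ with a diffeomorphism that is supported in thin tubes away from $\cV$, fixes $\Gamma$, and has normal derivative equal to the positive square root of the matrix of this operator. All the leading forms become harmonic.
\end{proof}

\begin{lem}\label{lower}
For a model $f$, put $\rho(x):=\dist(x,\cV)$. There are $c>0$ and $M$ so that for all $x$ near $\Gamma$,
\[ |f|_\Gamma(x)\geq c\,\rho(x)^Md(x)^k. \]
Here $k=k(\Gamma_j)$ if a nearest point of $\Gamma$ lies on $\Gamma_j\setminus\cV$, and $k=0$ if it lies in $\cV$.
\end{lem}

\begin{proof}
Near $\cV$, both $f$ and the curves are polynomial. So the size of the leading form at $b\in\Gamma\setminus\cV$ is at least $c_0\rho(b)^{M_0}$, for some $c_0>0$ and $M_0\geq1$. If $d\leq c_1\rho^{M_0}$ with $c_1$ small, then the nearest point is not in $\cV$, and Taylor's formula there gives $|\nabla f|\geq c_2\rho^{M_0}d^{k-1}$. The remaining points near $\Gamma$ are near $\cV$. There $|f|_\Gamma$ is semialgebraic and vanishes only on $\Gamma$, so the \L ojasiewicz inequality gives $|f|_\Gamma\geq c_3d^{M_1}\geq c_4\rho^{M_0M_1}$.
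\end{proof}

\section{Harmonic Functions Near the Singular Curves}\label{curve sec}

\begin{definition}\label{trig}
A \emph{trigonometric set} $C$ is a non-empty finite union of points and of curves $\gamma(\T)$, where
\[ \gamma(w)=\sum_{|n|\leq D}c_nw^n,\qquad c_{-n}=\overline{c_n}\in\C^3,\qquad D\geq1. \]
We require that $c_D$ is not null and that $\gamma$ is injective on $\C^*$ outside a finite set. We regard the points as constant maps $\gamma$, with $D=0$. Let $\widehat C$ be the set of real points of the union of the sets $\gamma(\C^*)$.
\end{definition}

If $\gamma(w)$ is real, then $\gamma(w)=\gamma(1/\overline w)$. Hence $\widehat C\setminus C$ is finite.

\begin{prop}\label{near curves}
Let $f$ be a model and $\eps>0$. There are a smooth function $g$, equal to $f$ near infinity, and a trigonometric set $C\subset Z(g)$, so that $g$ is harmonic near $C$, $\nabla g\neq0$ on $Z(g)\setminus C$, and $Z(g)$ is $\eps$-homeomorphic to $Z(f)$.
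\end{prop}

\begin{proof}
If there are no curves $\Gamma_j$, take $g=f$ and $C=\cV$. Otherwise fix a small $\eta>0$ and an integer $J>M+\max_jk(\Gamma_j)+3$. In this proof, to \emph{approximate} a function means to find one that is as close as we wish in $C^J$ near $\Gamma$ and has the same $J$-jets at $\cV$.

\step{Step 1: making the curves algebraic.}
Parametrize each $\Gamma_j$ by $\gamma_j^0:\T\to\R^3$ so that, along each $\beta_i$, the angle on $\T$ is $\pm t$ plus a constant. Take $K$ much larger than $J$. Choose trigonometric polynomials $\gamma_j$ that are $C^K$-close to $\gamma_j^0$ and have the same $K$-jets at the parameters sent to $\cV$.

We can arrange the two conditions of Definition \ref{trig}. Let $q$ be a non-zero real trigonometric polynomial with zero $K$-jets at these parameters. Adding a small multiple of $q(w)(w^n+w^{-n})$ to the first coordinate, with $n$ large, makes $c_D$ non-null. Next take a generic $w_0\in\T$. Adding a generic small real combination of $q$, $q\cdot(w+w^{-1})$ and $iq\cdot(w-w^{-1})$ to the second coordinate separates $w_0$ from the other points with the same first coordinate. Then $\gamma_j$ has degree one onto its image.

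There is a diffeomorphism $\Psi$ that approximates the identity, equals it outside a compact set, is analytic near $\cV$, and satisfies $\Psi\circ\gamma_j^0=\gamma_j$. To construct it near a vertex, let $e_i(t)$ be the required displacement of $\beta_i(t)$, and set
\[ \Psi(x):=x+\sum_ie_i(x_3)\prod_{l\neq i}\frac{x_1-lx_3^p}{(i-l)x_3^p}. \]
The indices run over the branches of $\Gamma$ at the vertex. The $e_i$ are analytic, are small in $C^K$, and vanish to order $K$ at $0$, so the division is harmless. Away from $\cV$, extend the displacement using a tubular neighborhood. Then patch with a partition of unity. The map $\Psi$ is uniformly close to the identity, and $C:=\Psi(\Gamma)$ is a trigonometric set. Put $C_j:=\Psi(\Gamma_j)$.

\step{Step 2: analytic Cauchy data.}
Consider the sheaf of real analytic germs on $\R^3$ that vanish to order $k(\Gamma_j)$ on $C_j$ for every $j$. Locally it is a finite intersection of powers of ideals of non-singular analytic arcs, so it is coherent. By Cartan's Theorem A \cite{Car}, finitely many global sections $g_i$ generate it near $C$.

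Near $C$ we can write $f\circ\Psi^{-1}=\sum\varphi_ig_i$ with smooth $\varphi_i$. Indeed, this holds near $\cV$ by analyticity and near the other points of $C$ by Taylor's formula, and we may use a partition of unity. Approximating the $\varphi_i$ by polynomials, we obtain an analytic function $f_*$ that approximates $f\circ\Psi^{-1}$ and vanishes to order $k(\Gamma_j)$ on $C_j$.

Since the $\beta_i$ lie in the plane $x_2=0$, there is a smooth function $F$ with $F=0$ and $\nabla F\neq0$ on $\Gamma$, which equals $x_2-v_2$ near each $v\in\cV$. The same argument, with all orders equal to one, gives an analytic approximation of $F\circ\Psi^{-1}$ that vanishes on $C$. Its zero set near $C$ is a non-singular analytic surface $S\supset C$.

\step{Step 3: solving the Cauchy problem.}
By the Cauchy--Kovalevskaya theorem, there is a harmonic function $u$ near $C$ such that $h:=u-f_*$ vanishes to order two on $S$. The leading form of $h$ at $b\in S$ is divisible by the square of the linear function defining $T_bS$, and $\Delta$ is injective on such polynomials. Therefore, if $\Delta f_*=-\Delta h$ vanishes to order $k-2$ at $b$, then $h$ vanishes to order $k$ at $b$ and
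\begin{equation}\label{jet}
|D^kh(b)|\leq A_k|D^{k-2}\Delta f_*(b)|,
\end{equation}
where $A_k$ depends only on $k$. It follows that
\[ e:=u\circ\Psi-f=h\circ\Psi+(f_*\circ\Psi-f) \]
vanishes to order $J$ on $\cV$, and to order $k:=k(\Gamma_j)$ on $\Gamma_j$.

The leading forms of $f$ are harmonic, so $D^{k-2}\Delta f=0$ on $\Gamma_j$. Hence $(D^{k-2}\Delta f_*)\circ\gamma_j$ is small in $C^M(\T)$. It also vanishes to order $M$ at the parameters sent to $\cV$. Both statements hold for $D^k(f_*\circ\Psi-f)\circ\gamma_j^0$ as well. By \eqref{jet}, sufficiently good approximations give
\[ |D^ke(b)|\leq\eta\rho(b)^M,\qquad b\in\Gamma_j. \]

\step{Step 4: gluing.}
We have $|D^{k+1}e|\leq A'\rho^M$ near $\Gamma$, for $k=0$ and for each $k=k(\Gamma_j)$, where $A'$ depends on $e$. Taylor's formula at a nearest point of $\Gamma$ gives
\[ |e|_\Gamma\leq A(\eta+A'd)\rho^Md^k, \]
with $k$ as in Lemma \ref{lower} and $A$ depending only on the model. Let $\chi$ be a cutoff that equals one near $\Gamma$, is supported in $\{d<\delta\}$, and has $|\nabla\chi|=O(1/\delta)$. If $\delta$ is small enough, then Lemma \ref{lower} gives $|\chi e|_\Gamma=O(\eta)|f|_\Gamma$. By Lemma \ref{stability}, the function $g:=(f+\chi e)\circ\Psi^{-1}$ has the required properties when $\eta$ is small.
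\end{proof}

\section{Differential Equations for Potentials of a Curve}\label{op sec}

In this section and the next, we fix a trigonometric set $C$ and an integer $N\geq1$.

\begin{notation}
Let $\Lambda$ be the real linear span of the functionals $h\mapsto\partial^\alpha h(b)$, where $b\in C$ and $|\alpha|<N$. For $\lambda\in\Lambda$, put $V_\lambda(y):=\lambda(E(\cdot,y))$. This is the potential of finitely many multipoles on $C$, and it is harmonic in $\R^3\setminus C$.
\end{notation}

\begin{prop}\label{operators}
There are finitely many differential operators $P_i$ with real polynomial coefficients, commuting with $\Delta$, with the following properties.
\begin{enumerate}
\item If $h$ is harmonic near $b\in C$, then $P_ih$ vanishes to order $N$ at $b$.
\item The transposed operators satisfy $P_i^tV_\lambda=0$ in $\R^3\setminus C$ for all $\lambda\in\Lambda$.
\item Suppose that $y\in\R^3\setminus\widehat C$, that $\xi\neq0$ is null, and that the principal symbols of all the $P_i$ vanish at $(y,\xi)$. Then $\xi$ is a multiple of $y-\gamma(w)$, for one of the maps $\gamma$ defining $C$ and some $w\in\C^*$.
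\end{enumerate}
\end{prop}

\begin{proof}
Let $\cA$ be the complex algebra generated by the six infinitesimal translations and rotations. Let $\cA_n$ be the span of the products of at most $n$ generators. The generators commute with $\Delta$. Their symbols are the components of $(\xi,x\times\xi)$, which are the Pl\"ucker coordinates of the line through $x$ in the direction $\xi$. Let $\mathcal S$ be the polynomial ring in these six coordinates.

\step{Step 1: the null lines meeting the curve.}
Let $Q\subset\PP^2$ be the conic $\xi\cdot\xi=0$. For each $\gamma$, consider the elements of $\C[w,w^{-1},\xi]/(\xi\cdot\xi)$ that are homogeneous of degree $n$ in $\xi$ and involve only powers $w^l$ with $|l|\leq nD$. Let $\mathcal G_n$ be the direct sum of these spaces over all $\gamma$, and put $\mathcal G:=\bigoplus_{n\geq0}\mathcal G_n$. Then $\mathcal G_n=H^0(Y,\mathcal L^n)$, where $Y$ is a disjoint union of copies of $\PP^1\times Q$, and on each copy
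\[ \mathcal L=\mathcal O(D\cdot0+D\cdot\infty)\boxtimes\mathcal O_Q(1). \]

The six components of $(\xi,\gamma(w)\times\xi)$ are sections of $\mathcal L$. They have no common zero. Indeed, if $D\geq1$, their value at $w=\infty$ is $(0,c_D\times\xi)$, which is non-zero because $c_D$ is not null, and similarly at $w=0$. So they define a morphism $\phi:Y\to\PP^5$ with $\mathcal L=\phi^*\mathcal O(1)$. The sheaf $\phi_*\mathcal O_Y$ is coherent, and hence
\[ \mathcal G=\bigoplus_{n\geq0}H^0\big(\PP^5,(\phi_*\mathcal O_Y)(n)\big) \]
is a finitely generated $\mathcal S$-module \cite{Serre}. The variety $\phi(Y)$ is invariant under conjugation, so it is defined by finitely many real homogeneous polynomials $\chi_i\in\mathcal S$.

\step{Step 2: restricting operators to the curve.}
Let $T=\sum a_\nu(x)\partial^\nu$ be an operator with $\deg a_\nu\leq|\nu|$ for all $\nu$. All operators in $\partial^\alpha\cA$ are of this form. Put
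\[ \sigma(T):=\Big(\sum a_\nu(\gamma(w))\xi^\nu\Big)_\gamma\in\mathcal G. \]
If $\sigma(T)=0$, then $T$, with its coefficients frozen at any $b\in C$, is a multiple of $\Delta$. In that case $Th(b)=0$ for every $h$ harmonic near $b$.

If $A$ is a generator of $\cA$ with symbol $a$, then
\begin{equation}\label{action}
\sigma(TA)=a\,\sigma(T)+\sum_l\frac{\partial a}{\partial x_l}\frac{\partial}{\partial\xi_l}\,\sigma(T).
\end{equation}
The vector field in the last term is zero or a rotation in $\xi$. So it acts on $\mathcal G$ and preserves degrees. Consequently
\[ \mathcal M:=\big\{(\sigma(\partial^\alpha A))_{|\alpha|<N}:A\in\cA\big\} \]
is a right $\cA$-module, generated by $\mu:=(\sigma(\partial^\alpha))_{|\alpha|<N}$. Let $\mathcal M_n$ consist of its elements of degree at most $n$ in $\xi$.

By \eqref{action}, the top degree parts of the elements of $\mathcal M$ span a graded $\mathcal S$-submodule of a finite sum of copies of $\mathcal G$. By Step 1, this submodule is generated by the top parts of finitely many elements $\mu B_l$. Choose $n_0$ so that all $B_l\in\cA_{n_0}$. Subtracting top parts one degree at a time, we obtain
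\begin{equation}\label{good}
\mathcal M_n\subset\mu\cA_{n+n_0}\qquad\text{for all }n.
\end{equation}

\step{Step 3: the operators.}
Let $e:=\deg\chi_i$, and choose a real $A\in\cA_e$ by ordering the factors in the monomials of $\chi_i$. Since $\chi_i$ acts as zero on $\mathcal G$, \eqref{action} shows that multiplication by $A$ raises degrees in $\mathcal M$ by at most $e-1$. Take $s>N+n_0$. By \eqref{good},
\[ \mu A^s=\mu B\qquad\text{for some }B\in\cA_{N+s(e-1)+n_0}\subset\cA_{se-1}. \]
Thus $A^s-B$ satisfies (1). So does its real part, which we call $P_i$. The symbol of $P_i$ in order $se$ is $\chi_i(\xi,x\times\xi)^s$. We discard those $P_i$ for which this vanishes identically.

The kernel $E$ is invariant under Euclidean motions. Hence applying $P_i$ to $E$ in the variable $x$ is the same as applying $P_i^t$ in the variable $y$. So $P_i^tV_\lambda(y)=\lambda(P_iE(\cdot,y))=0$ by (1), and this is (2).

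In the situation of (3), the point $(\xi,y\times\xi)$ lies in $\phi(Y)$. Since $\xi\neq0$, we get $y\times\xi=\gamma(w)\times\xi$ for some $w\in\C^*$. As $y\neq\gamma(w)$, this proves (3).
\end{proof}

\section{Exact Interpolation Along Curves}\label{int sec}

\begin{definition}
Let $y\in\R^3\setminus\widehat C$. A \emph{special direction} at $y$ is the real line orthogonal to $\re\zeta$ and $\im\zeta$, where $\zeta$ is a null vector of the form $y-\gamma(w)$. A \emph{special arc} is an analytic arc in $\R^3\setminus\widehat C$ that is everywhere tangent to a special direction.
\end{definition}

The Laurent polynomial $(y-\gamma)\cdot(y-\gamma)$ is positive on $\T$, so there are only finitely many special directions at each point. They depend semialgebraically on $y$. Thus $\R^3\setminus\widehat C$ can be divided into finitely many analytic cells, over each of which the special directions are spanned by finitely many analytic unit vector fields.

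\begin{thm}\label{interpolation}
Let $X\supset C$ be a compact subanalytic set of dimension at most two that contains no special arc. Let $W$ be a neighborhood of $C$. Then there are a compact set $F\subset\R^3\setminus X$ and a constant $A$ with the following property. For every bounded harmonic function $h$ on $W$, there is a density $\varrho\in L^\infty(F)$ such that
\[ \|\varrho\|_\infty\leq A\sup_W|h| \]
and $h-U^\varrho$ vanishes to order $N$ on $C$.
\end{thm}

We first show how bounds for the potentials $V_\lambda$ propagate. We use Zerner's theorem (\cite{Zer}, or Theorem 9.4.7 of \cite{Hor}): a holomorphic solution of a linear equation $PV=0$ with polynomial coefficients extends across any $C^1$ boundary point of its domain at which the complex normal is non-characteristic for $P$.

\begin{lem}\label{extension}
Let $B$ be an open ball and $y\in\partial B\setminus\widehat C$. Suppose that no special direction at $y$ is tangent to $\partial B$. If a sequence $V_{\lambda_n}$ is locally bounded in $B\setminus C$, then it is bounded near $y$.
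\end{lem}

\begin{proof}
We may assume that $B$ misses $C$, that $y=0$, and that the inner normal of $B$ is $\theta=(1,0,0)$. For real $\eta$, the vector $\theta+i\eta$ cannot be a multiple of a null vector $\zeta=y-\gamma(w)$, since then $\theta$ would lie in the span of $\re\zeta$ and $\im\zeta$. By Proposition \ref{operators}(3), it is therefore non-characteristic at $0$ for $\Delta$ or for one of the $P_i^t$. A null vector $\theta'+i\eta$ has $|\eta|=|\theta'|$. So by compactness there is a positive $\kappa<\dist(0,C)$ such that the same holds for $\theta'+i\eta$ at $z\in\C^3$, whenever $|z|<\kappa$, $|\theta'-\theta|<\kappa$, and $\theta',\eta\in\R^3$.

For $-b\leq s<b$, consider the convex domains
\[ \Omega_s:=\{x+iv\in\C^3:\ s+a(x_2^2+x_3^2)+K|v|^2<x_1<b\}. \]
The complex normal to the curved part of $\partial\Omega_s$ is $(1,-2ax_2,-2ax_3)+2iKv$. Choose $a$ large, then $b$ small, and then $K$ large. This ensures two things. First, every point of the curved part is non-characteristic for one of our operators. Second, the closed face $x_1=b$ lies in a complex neighborhood of a compact subset of $B$ to which all harmonic functions on $B$ extend.

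Let $\mathcal E$ be the Fr\'echet space of harmonic functions on $B$ that are annihilated by all the $P_i^t$. Each $V\in\mathcal E$ extends holomorphically to $\Omega_s$ when $s$ is close to $b$. If it extends to $\Omega_s$, then by Zerner's theorem it extends across each boundary point. By convexity these extensions fit together, so $s$ can be decreased. Hence $V$ extends to $\Omega_{-b}$, which contains $0$. By the closed graph theorem, the extension map from $\mathcal E$ to the holomorphic functions on $\Omega_{-b}$ is continuous.

By Proposition \ref{operators}(2), the $V_{\lambda_n}$ form a bounded sequence in $\mathcal E$. They agree with their extensions on the convex set $\Omega_{-b}\cap\R^3$, and so they are bounded near $0$.
\end{proof}

\begin{lem}\label{normal}
Let $X$ be as in Theorem \ref{interpolation}. A sequence $V_{\lambda_n}$ that is locally bounded in $\R^3\setminus X$ is locally bounded in $\R^3\setminus C$.
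\end{lem}

\begin{proof}
Let $Y\subset X\setminus\widehat C$ be a subanalytic analytic manifold of positive dimension. The points at which some special direction is tangent to $Y$ form a subanalytic set. This set has smaller dimension than $Y$. Otherwise there would be an analytic field of special directions tangent to an open piece of $Y$, and its integral curves would be special arcs. It follows that $X\setminus\widehat C$ has a finite stratification by analytic manifolds, none of which is anywhere tangent to a special direction.

We argue by descending induction on the dimension of the strata. Let $y$ lie in a stratum $Y$, and suppose that the sequence is bounded near every point of the strata of higher dimension. Choose a normal $\theta$ to $Y$ at $y$ that is not orthogonal to any of the finitely many special directions. A sufficiently small open ball with inner normal $\theta$ at the boundary point $y$ misses $\widehat C$ and all strata of dimension at most $\dim Y$. By Lemma \ref{extension}, the sequence is bounded near $y$.

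Thus the sequence is locally bounded off $\widehat C$. The maximum principle takes care of the finite set $\widehat C\setminus C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interpolation}]
Take $\chi\in C_c^\infty(W)$ equal to one near $C$, and let $L\subset W\setminus C$ be the support of $\nabla\chi$. The function $\chi h$ is the potential of $-\Delta(\chi h)$. This density is supported in $L$ and is $O(\sup_W|h|)$. Therefore
\begin{equation}\label{dual1}
|\lambda(h)|\leq A_1\sup_W|h|\cdot\sup_L|V_\lambda|,\qquad\lambda\in\Lambda.
\end{equation}

Exhaust $\R^3\setminus X$ by compact sets $F_n$, each in the interior of the next. For some $n$ we have $\sup_L|V_\lambda|\leq n\sup_{F_n}|V_\lambda|$ for all $\lambda$. If not, we could find $\lambda_n$ with $\sup_{F_n}|V_{\lambda_n}|\leq1$ and $\sup_L|V_{\lambda_n}|\geq n$, contradicting Lemma \ref{normal}. Put $F:=F_{n+1}$. Then \eqref{dual1} and the mean value property give
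\[ |\lambda(h)|\leq A\sup_W|h|\cdot\|V_\lambda\|_{L^1(F)}. \]
By the Hahn--Banach theorem, there is $\varrho\in L^\infty(F)$, of norm at most $A\sup_W|h|$, with
\[ \lambda(h)=\int_FV_\lambda\varrho=\lambda(U^\varrho)\qquad\text{for all }\lambda\in\Lambda. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{A}: extending over the faces}\label{A sec}

In Theorem \ref{A}, (2) trivially implies (3), and (3) implies (1) by Proposition \ref{necessary}. That (1) implies (2) follows from Propositions \ref{model} and \ref{near curves}, together with the next result. The last sentence of the theorem is proven in Section \ref{C sec}.

\begin{prop}\label{faces}
Let $f$ be a smooth function on $\R^3$ that is a non-zero constant near infinity. Suppose that $f$ is harmonic near a trigonometric set $C\subset Z(f)$, and that $\nabla f\neq0$ on $Z(f)\setminus C$. Then for every $\eps>0$ there is $u\in C^2(\R^3)$, equal to $f$ near infinity and harmonic near $Z(u)$, so that $Z(u)$ is $\eps$-homeomorphic to $Z(f)$. Moreover, $C\subset Z(u)$ and $\nabla u\neq0$ on $Z(u)\setminus C$.
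\end{prop}

\begin{proof}
By the \L ojasiewicz inequality, $|f|_C\geq cd^N$ for some $c>0$ and $N$. Suppose that $e\in C_c^2(\R^3)$ is harmonic in a fixed neighborhood of $C$ and vanishes to order $N$ on $C$. Interior estimates give
\begin{equation}\label{allowed}
|e|_C=O\big(\|e\|_{C^1}\big)\,d^N.
\end{equation}
So by Lemma \ref{stability}, adding such an $e$ of small $C^1$ norm moves the zero set by a small homeomorphism. It also preserves the inequality $|f|_C\geq cd^N$, with a smaller $c$. Fix a neighborhood $W$ of $C$ such that $f$ is harmonic near $\overline W$.

\step{Step 1: removing the special arcs.}
We make two changes to $f$ on a large ball containing $Z(f)$, and cut them off outside this ball. First, replace $f$ by $\chi f+(1-\chi)q$. Here $q$ is a polynomial that is $C^1$-close to $f$, and $\chi$ is a semialgebraic $C^5$ cutoff that equals one on $W$ and is supported where $f$ is harmonic. The new $f$ is $C^5$ and is subanalytic on the ball.

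Second, replace $f$ by
\[ f_h:=f+\sum_iP_ih_i, \]
where the $P_i$ are given by Proposition \ref{operators}, and $h_i$ is a harmonic polynomial of degree at most $\operatorname{ord}P_i+3$. For small $h=(h_i)$, both changes are of the kind allowed by \eqref{allowed}. We claim that for almost every $h$, the set $Z(f_h)$ contains no special arc.

Let $y\notin\widehat C$. By Proposition \ref{operators}(3), the principal symbol $p(\xi)$ of some $P_i$ at $y$ is not divisible by $\xi\cdot\xi$. The homogeneous harmonic polynomials of degree $n$ are dual to the degree $n$ part of the integral domain $\R[\xi]/(\xi\cdot\xi)$. Hence $p(\partial)$ maps those of degree $\operatorname{ord}P_i+j$ onto those of degree $j$. Taking $j=0,1,2,3$ in turn, and centering the polynomials at $y$, we see that the $3$-jet of $P_ih_i$ at $y$ can be that of any harmonic function.

Now let $\xi$ be one of the finitely many unit vector fields spanning the special directions, extended analytically to a neighborhood of its cell. If $\zeta$ is null and $\zeta\cdot\xi(y)=1$, then the harmonic polynomial $\re(\zeta\cdot(x-y))^j$ equals $s^j+O(s^{j+1})$ along the integral curve through $y$. It follows that
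\[ f_h(y)=\xi f_h(y)=\xi^2f_h(y)=\xi^3f_h(y)=0 \]
are four independent affine conditions on $h$. The pairs $(y,h)$ satisfying them form a $C^1$ manifold of dimension one less than that of the space of $h$. Its projection to this space has measure zero. Every special arc has a subarc that is an integral curve of one of the fields $\xi$, so the claim follows.

Fix a small such $h$, rename $f_h$ as $f$, and put $X:=Z(f)$. Theorem \ref{interpolation} applies to $X$. Let $F$ be the compact set it provides.

\step{Step 2: making the Laplacian vanish on $X$.}
Choose $b\in C_c^3(\R^3)$ so that $b=0$ on $W$ and $2b|\nabla f|^2=\Delta f$ near $X$. Put $g:=fe^{-bf}$. Then $g$ is $C^3$, $g=f$ on $W$, $Z(g)=X$, and $|g|_C\geq c'd^N$. Since $g=f-bf^2+O(f^3)$, we have $\Delta g=0$ on $X\cup W$.

\step{Step 3: the correction.}
Let $X_\delta$ be the $\delta$-neighborhood of $X$. Let $\psi_\delta$ be a smooth cutoff that equals one on $X_\delta$ and is supported in $X_{2\delta}$, and let $e_\delta$ be the potential of $\psi_\delta\Delta g$. This density is $C^1$, so $e_\delta\in C^2$, and $g+e_\delta$ is harmonic in $X_\delta\cup W$. The density is $O(\delta)$, and the volume of its support tends to zero. Since $E$ and $\nabla E$ are locally integrable,
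\[ \|e_\delta\|_{C^1}=o(\delta). \]

The function $e_\delta$ is harmonic in $W$. Theorem \ref{interpolation} gives a density $\varrho_\delta$ on $F$, with $\|\varrho_\delta\|_\infty=o(\delta)$, such that $e_\delta-U^{\varrho_\delta}$ vanishes to order $N$ on $C$. Fix $\chi_0\in C_c^\infty(\R^3\setminus F)$ equal to one near $X$, and put
\[ u:=g+\chi_0\,(e_\delta-U^{\varrho_\delta}). \]
For small $\delta$, this function is harmonic in $X_\delta\cup W'$, where $W'$ is a neighborhood of $C$ that does not depend on $\delta$. Also $\|u-g\|_{C^1}=o(\delta)$. By \eqref{allowed} and Lemma \ref{stability}, $Z(u)$ is $o(\delta)$-homeomorphic to $X$, and $\nabla u\neq0$ on $Z(u)\setminus C$.

Finally, outside $W'$ we have $|g|\geq c''\min\{1,\dist(\cdot,X)\}$. So the zeros of $u$ outside $W'$ lie within $o(\delta)$ of $X$. Therefore $Z(u)\subset X_\delta\cup W'$, where $u$ is harmonic.
\end{proof}

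\section{Proof of Theorem \ref{Cthm}: point charges}\label{C sec}

Let $u$ be the function given by Proposition \ref{faces}. Choose $\delta>0$ so small that $\{|u|\leq\delta\}$ is compact, $u$ is harmonic near this set, and $\pm\delta$ are regular values. The truncation $\widetilde u:=\max\{-\delta,\min\{u,\delta\}\}$ satisfies $-\Delta\widetilde u=\mu_+-\mu_-$, where $\mu_\pm$ is $|\nabla u|$ times area on $\{u=\pm\delta\}$. Thus
\[ \widetilde u=\widetilde u(\infty)+U^{\mu_+}-U^{\mu_-}. \]
Since $Z(\widetilde u)=Z(u)$, this proves the last sentence of Theorem \ref{A}.

\begin{proof}[Proof of Theorem \ref{Cthm}]
If all valences equal two, then the set $C$ in our construction is finite. Choose $N$ with $|u|_C\geq cd^N$. Cut the supports of $\mu_\pm$ into finitely many pieces of diameter at most $1/n$. By Carath\'eodory's theorem on convex hulls, the measure on each piece can be replaced by a finitely supported positive measure on its closure, without changing its mass or the $N$-jets of its potential at $C$. Call the resulting measures $\mu_\pm^n$, and put
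\[ u_n:=\widetilde u(\infty)+U^{\mu_+^n}-U^{\mu_-^n}. \]
Then $u_n-u$ vanishes to order $N$ on $C$, and tends to zero with all derivatives on compact subsets of $\{|u|<\delta\}$.

On $\{u\geq\delta/4\}$ we have $U^{\mu_-^n}\to U^{\mu_-}$ uniformly. We also have $U^{\mu_+^n}\geq U^{\mu_+}-o(1)$ uniformly. To see this, replace $E$ by $\min\{E,T\}$, which is uniformly continuous, and note that for large $T$ this changes the potential of $\mu_+$ by a uniformly small amount. So for large $n$ we have $u_n>0$ on $\{u\geq\delta/4\}$. Similarly $u_n<0$ on $\{u\leq-\delta/4\}$.

Let $0\leq\chi\leq1$ be a cutoff that equals one on $\{|u|\leq\delta/4\}$ and is supported in $\{|u|<\delta/2\}$. Then $Z(u_n)=Z(u+\chi(u_n-u))$. The theorem now follows from \eqref{allowed} and Lemma \ref{stability}.
\end{proof}

\section{A Topological Lemma}\label{top sec}

It remains to prove Theorem \ref{local}. We first put balanced graphs in a standard position.

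\begin{definition}
Let $\boldsymbol k=(k_1,\dots,k_s)$ be a list of positive integers with sum $m$. A \emph{row of stars} of type $\boldsymbol k$ consists of $s$ disjoint stars in a disk, with centers in order along a diameter. The $j$th star has $k_j$ legs in each of the two half-disks, ending on the boundary circle. A star with $k_j=1$ is just an arc.

Consider the grid on $S^2$ formed by $n$ parallels and the $2m$ meridians on which $\cos m\theta=0$. A \emph{resolution} of type $\boldsymbol k$ is obtained from it as follows. In a small cap around each pole, replace the grid by a row of stars of type $\boldsymbol k$ along the direction of the $x_1$-axis. Then replace each of the $2mn$ crossings by two disjoint arcs, in either of the two possible ways.
\end{definition}

\begin{lem}\label{resolution}
Every balanced graph $G$ is equivalent to a resolution of a grid, with $m\geq2$ and $n\geq1$.
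\end{lem}

\begin{proof}
We may assume that the edges of $G$ are smooth, and we ignore vertices of degree two. Color the faces white and grey so that the color changes across each edge. Since $G$ is balanced, its vertices can be divided into two lists $(v_i^+)$ and $(v_i^-)$ with $\deg v_i^+=\deg v_i^-$.

Draw disjoint simple arcs $\alpha^+$ and $\alpha^-$ that begin and end in white faces. Let $\alpha^\pm$ pass through the $v_i^\pm$ in order, arriving at each through a white sector and leaving through the opposite sector. Elsewhere let it be transverse to $G$, and let each of the subarcs into which the vertices divide it cross $G$ at least once. The colors show that the numbers of crossings on corresponding subarcs of $\alpha^+$ and $\alpha^-$ have the same parity. Putting a zigzag in an edge turns one crossing into three, so we may assume that these numbers are equal.

Thin disks around $\alpha^\pm$ now meet $G$ in rows of stars of the same type. Identify these disks with the polar caps. There is no problem with orientations, since a row of stars is symmetric under reflection in its diameter.

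In the remaining annulus, $G$ consists of disjoint arcs and closed curves. After an isotopy, it meets every circle of latitude, and latitude is a Morse function on it with distinct critical values. Call the number of points of $G$ on a circle of latitude the \emph{width}. As we move south, the width begins and ends at $2m$. It increases by two at a \emph{birth} and decreases by two at a \emph{death}. We make three adjustments.

First, add the same number of further zigzags at the last crossings of $\alpha^+$ and $\alpha^-$. This increases $m$, and changes the annulus only by adding deaths at the top and births at the bottom. So we may assume that $m\geq2$ and that the width never exceeds $2m$.

Second, suppose that the minimal width $c$ is at most $2m-4$. It is attained between a death and a birth. Insert a zigzag, spanning the levels of both events, in one of the $c$ strands that pass between them. The sequence of widths $c+2,c,c+2$ becomes $c+2,c+4,c+2,c+4,c+2$. Repeating this, we arrange that the widths alternate between $2m$ and $2m-2$.

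Third, a birth on one side of a strand can be replaced by a birth on its other side, followed by a death that completes a zigzag in the strand, followed by a birth in the gap left by this death. Repeating this, we arrange that every birth occurs in the gap left by the preceding death.

The annulus is now a stack of pieces of two kinds. In the first, all $2m$ strands pass through, with a cyclic shift. In the second, two adjacent strands die and are born again in the same gap.

Both kinds can be produced by parallels of the grid. At each crossing on a parallel, join north to east and south to west. This shifts all the strands one step east, and the opposite choice shifts them one step west. If we reverse the choice at exactly one crossing, we get a piece of the second kind combined with a shift. Hence the whole stack is a resolution.
\end{proof}

\section{Proof of Theorem \ref{local}: harmonic polynomials with a given link}\label{local sec}

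Fix a resolution equivalent to $G$, with parameters $\boldsymbol k$, $m$ and $n$. Write $z:=x_1+ix_2$, $\theta:=\arg z$, $t:=x_3$ and $\ell:=m+n$. We start from the classical spherical harmonic
\[ Y:=\re(z^m)\,R(|z|^2,t), \]
which is homogeneous of degree $\ell$ and is normalized by $R(0,t)=t^n$. Its zero set on $S^2$ is a grid with $2m$ meridians and $n$ parallels, and the crossings are non-degenerate saddles. There are three steps:
\begin{enumerate}
\item Add terms of higher degree that open the crossings as prescribed.
\item Split the axis $z=0$ into the curves $\beta_j$.
\item Identify the link near the poles.
\end{enumerate}

\step{Step 1: opening the crossings.}
Choose one point $\omega_i$ from each antipodal pair of crossings. We claim that in every large degree $\nu$ there is a homogeneous harmonic polynomial that takes prescribed real values at the $\omega_i$ and vanishes to order $m+1$ on the axis.

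Choose a unit vector $\omega_i'\perp\omega_i$, not tangent to the meridian, so that the great circle through $\omega_i$ and $\omega_i'$ contains no other $\omega_j$. The linear function $l_i(x):=(\omega_i+\sqrt{-1}\,\omega_i')\cdot x$ has harmonic powers, and
\[ l_i(\omega_i)=1,\qquad\partial_\theta l_i(\omega_i)\neq0,\qquad|l_i(\omega_j)|<1\quad(j\neq i). \]
The harmonic polynomial
\[ H_i:=\prod_{|a|\leq m}(\partial_\theta-\sqrt{-1}\,a)\;l_i^\nu \]
has no Fourier modes in $\theta$ of order at most $m$. So it vanishes to order $m+1$ on the axis. As $\nu\to\infty$, the matrix $\nu^{-2m-1}H_i(\omega_j)$ tends to an invertible diagonal matrix. The real part of a suitable combination of the $H_i$ proves the claim.

Take two such polynomials $Y'$ and $Y''$, of degrees $\ell+L$ and $\ell+L+1$, where $L\geq2$. Suppose that $u$ is a polynomial that agrees with $Y+Y'+Y''$ in all degrees up to $\ell+L+1$. For small $r$, the function $\omega\mapsto r^{-\ell}u(r\omega)$ has one saddle near each crossing $\omega$, with critical value
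\[ r^LY'(\omega)+r^{L+1}Y''(\omega)+O(r^{L+2}). \]
The sign of this value determines which way the crossing opens. The polynomials $Y'$ and $Y''$ have opposite parities. So the four choices $(\pm1,0)$ and $(0,\pm1)$ for $(Y'(\omega_i),Y''(\omega_i))$ give all four pairs of signs at $\pm\omega_i$. We fix $Y'$ and $Y''$ so that every crossing opens as in the given resolution.

\step{Step 2: splitting the axis.}
The Cauchy data of $Y+Y'+Y''$ on the plane $x_2=0$ have the form $x_1^mA(x_1,t)$ and $x_1^mB(x_1,t)$. Here $A(0,t)=t^n$, and all monomials of $A$ and $B$ have degree at least $n$. Fix an even integer $p\geq L+3$, and put
\[ \tau:=t^p,\qquad\Pi(x_1,\tau):=\prod_{j=1}^s(x_1-j\tau)^{k_j}. \]
Let $u$ be the harmonic polynomial with Cauchy data $\Pi A$ and $\Pi B$:
\begin{equation}\label{CK}
u:=\sum_{\nu\geq0}(-1)^\nu(\partial_{x_1}^2+\partial_t^2)^\nu
\Big[\frac{x_2^{2\nu}}{(2\nu)!}\,\Pi A+\frac{x_2^{2\nu+1}}{(2\nu+1)!}\,\Pi B\Big].
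\end{equation}
This formula shows that $u$ vanishes to order $k_j$ on $\beta_j$. All monomials of $u-(Y+Y'+Y'')$ have degree at least $\ell+p-1$, so Step 1 applies to $u$. Thus, for any fixed small $\kappa>0$ and all small $r$, the zero set of $u$ on the sphere of radius $r$ is non-singular and has the required form in the region $|z|\geq\kappa|t|$.

\step{Step 3: the polar caps.}
Expand \eqref{CK} using $\partial_t\tau=p\tau/t$. We get a finite sum of monomials $x_1^ax_2^b\tau^ct^e$, where $e$ may be negative. Put $w:=a+b+c$. The operator $x_2^2\partial_{x_1}^2$ preserves both $w$ and $w+e$. The operator $x_2^2\partial_t^2$ increases $w$ by two and preserves $w+e$. Hence every monomial has $w\geq m$ and $w+e\geq\ell$. Those with $w=m$ add up to $t^n\re\Pi(z,\tau)$. In terms of $\zeta:=z/\tau$, this says that
\begin{equation}\label{rescaled}
\frac{u}{\tau^mt^n}=\re\Pi(\zeta,1)+\sum\mathrm{const}\cdot(\re\zeta)^a(\im\zeta)^b\Big(\frac\tau t\Big)^{w-m}t^{w+e-\ell},
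\end{equation}
where $a+b\leq w$ and $w>m$ in each term of the sum.

Suppose first that $|\zeta|\geq K$ and $|z|\leq\kappa|t|$, with $K$ large and $\kappa$ small. The sum in \eqref{rescaled} and its $\theta$-derivative are then $O(\kappa|\zeta|^m)$. So on each circle of latitude in this region, $u$ is a constant multiple of a function that is $C^1$-close to $\cos m\theta$. Its zero set in this region consists of $2m$ non-singular arcs, close to the meridians.

On the part of either cap where $|\zeta|\leq2K$, we use $\zeta$ as a coordinate. As $r\to0$, the function \eqref{rescaled} tends to $\re\Pi(\zeta,1)$ with all derivatives.

The zero set of this limit is a row of stars of type $\boldsymbol k$. Indeed, by Rolle's theorem all critical points of $\Pi(\zeta,1)$ are real. At those that are not zeros, $\Pi$ is real and non-zero. So the set $\{\re\Pi=0\}$ is non-singular away from $1,\dots,s$, and it meets the real axis only at these points. Along each of the $2k_j$ arcs leaving $j$, the function $|\im\Pi|$ increases strictly, so the arc goes to infinity. Conversely, moving along the set so as to decrease $|\im\Pi|$, we reach one of the points $j$ from any starting point.

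The function \eqref{rescaled} vanishes to order $k_j$ at $\zeta=j$, and its limit vanishes there to exactly this order. So, after a cutoff, Lemma \ref{stability} applies in the plane with $\Gamma=\{1,\dots,s\}$. For small $r$, the zero set of $u$ in each cap is therefore a row of stars of type $\boldsymbol k$. The order of $u$ at $\zeta=j$ is exactly $k_j$, and there are no other singular points.

Thus the link of $u$ is equivalent to the given resolution, and hence to $G$. This proves Theorem \ref{local}, and with it Theorems \ref{A}, \ref{B} and \ref{Cthm}. \qed

\begin{thebibliography}{BCR98}

\bibitem[AK92]{AK}
S. Akbulut and H. King.
\newblock {\em Topology of real algebraic sets}.
\newblock Springer, New York, 1992.

\bibitem[BCR98]{BCR}
J. Bochnak, M. Coste, and M.-F. Roy.
\newblock {\em Real algebraic geometry}.
\newblock Springer, Berlin, 1998.

\bibitem[BD81]{BD}
R. Benedetti and M. Ded\`o.
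\newblock The topology of two-dimensional real algebraic varieties.
\newblock {\em Ann. Mat. Pura Appl.}, 127:141--171, 1981.

\bibitem[BEL25]{BEL}
C.~J. Bishop, A. Eremenko, and K. Lazebnik.
\newblock On the shapes of rational lemniscates.
\newblock {\em Geom. Funct. Anal.}, 35(2):359--407, 2025.

\bibitem[BET17]{BET}
M. Badger, M. Engelstein, and T. Toro.
\newblock Structure of sets which are well approximated by zero sets of harmonic polynomials.
\newblock {\em Anal. PDE}, 10(6):1455--1495, 2017.

\bibitem[BM88]{BM}
E. Bierstone and P.~D. Milman.
\newblock Semianalytic and subanalytic sets.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 67:5--42, 1988.

\bibitem[BS72]{BS}
J.-M. Bony and P. Schapira.
\newblock Existence et prolongement des solutions holomorphes des \'equations aux d\'eriv\'ees partielles.
\newblock {\em Invent. Math.}, 17:95--105, 1972.

\bibitem[Car57]{Car}
H. Cartan.
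\newblock Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes.
\newblock {\em Bull. Soc. Math. France}, 85:77--99, 1957.

\bibitem[CH26]{CH}
J. Chen and S. He.
\newblock Examples of $\mathbb Z/2$-harmonic 1-forms.
\newblock Preprint, arXiv:2609.18915, 2026.

\bibitem[Che76]{Cheng}
S.-Y. Cheng.
\newblock Eigenfunctions and nodal sets.
\newblock {\em Comment. Math. Helv.}, 51:43--55, 1976.

\bibitem[Eas05]{East}
M. Eastwood.
\newblock Higher symmetries of the Laplacian.
\newblock {\em Ann. of Math. (2)}, 161:1645--1665, 2005.

\bibitem[EJN07]{EJN}
A. Eremenko, D. Jakobson, and N. Nadirashvili.
\newblock On nodal sets and nodal domains on $S^2$ and $\R^2$.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 57:2345--2360, 2007.

\bibitem[EPS13]{EPS}
A. Enciso and D. Peralta-Salas.
\newblock Submanifolds that are level sets of solutions to a second-order elliptic PDE.
\newblock {\em Adv. Math.}, 249:204--249, 2013.

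\bibitem[Hil97]{Hil}
D. Hilbert.
\newblock \"Uber die Entwicklung einer beliebigen analytischen Funktion einer Variablen in eine unendliche nach ganzen rationalen Funktionen fortschreitende Reihe.
\newblock {\em G\"ottinger Nachrichten}, pages 63--70, 1897.

\bibitem[H\"or90]{Hor}
L. H\"ormander.
\newblock {\em The analysis of linear partial differential operators I}.
\newblock Springer, Berlin, second edition, 1990.

\bibitem[Koi26]{Koi}
R. Koirala.
\newblock Unbounded topology of nodal sets of harmonic functions.
\newblock Preprint, arXiv:2605.26274, 2026.

\bibitem[Kuo69]{Kuo}
T.-C. Kuo.
\newblock On $C^0$-sufficiency of jets of potential functions.
\newblock {\em Topology}, 8:167--171, 1969.

\bibitem[Lew77]{Lewy}
H. Lewy.
\newblock On the minimum number of domains in which the nodal lines of spherical harmonics divide the sphere.
\newblock {\em Comm. Partial Differential Equations}, 2(12):1233--1244, 1977.

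\bibitem[LM15]{LM}
A. Logunov and E. Malinnikova.
\newblock On ratios of harmonic functions.
\newblock {\em Adv. Math.}, 274:241--262, 2015.

\bibitem[\L oj64]{Loj}
S. \L ojasiewicz.
\newblock Triangulation of semi-analytic sets.
\newblock {\em Ann. Scuola Norm. Sup. Pisa (3)}, 18:449--474, 1964.

\bibitem[Moi77]{Moise}
E.~E. Moise.
\newblock {\em Geometric topology in dimensions 2 and 3}.
\newblock Springer, New York, 1977.

\bibitem[Ser55]{Serre}
J.-P. Serre.
\newblock Faisceaux alg\'ebriques coh\'erents.
\newblock {\em Ann. of Math. (2)}, 61:197--278, 1955.

\bibitem[Sma59]{Smale}
S. Smale.
\newblock Diffeomorphisms of the 2-sphere.
\newblock {\em Proc. Amer. Math. Soc.}, 10:621--626, 1959.

\bibitem[Sul71]{Sul}
D. Sullivan.
\newblock Combinatorial invariants of analytic spaces.
\newblock In {\em Proceedings of Liverpool Singularities Symposium I}, Lecture Notes in Math. 192, pages 165--168. Springer, Berlin, 1971.

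\bibitem[Zer71]{Zer}
M. Zerner.
\newblock Domaines d'holomorphie des fonctions v\'erifiant une \'equation aux d\'eriv\'ees partielles.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A}, 272:1646--1648, 1971.

\end{thebibliography}
\end{document}
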